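\documentclass[a4paper,10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\At}{\widetilde A}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{Accuracy preserving flux limiters of modified Patankar type:\\ a necessary and sufficient condition on the invariant domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Flux limiters combine a conservative high order scheme with a robust low order scheme in order to keep the numerical solution in a convex invariant domain. They have been used since the 1970s, but proofs that they retain the accuracy of the high order scheme are confined to special cases.

We ask for a limiter that increases the discrete $L^1$ error by at most a constant factor, for every mesh, every pair of schemes and every time step. We prove that such a limiter exists if and only if the invariant domain is a polyhedron. The construction uses modified Patankar weights, and the number of linear systems to be solved depends on the domain only. For scalar bounds two linear systems suffice, and the error does not increase at all.

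For the Euler equations the best possible guarantee is the square root of the error, and we give a limiter that attains it. For ideal magnetohydrodynamics no guarantee of this kind is possible.
\end{abstract}

\section{Introduction}
Densities, pressures, water heights and volume fractions cannot take arbitrary values. For many conservation laws the admissible states form a convex set $G\subset\R^D$, the invariant domain, and a computation that leaves $G$ often breaks down. First order schemes that stay in $G$ are well known, whereas high order schemes generally need a correction. Flux corrected transport \cite{BB,Zal} obtains this correction by moving the high order fluxes towards the low order ones. Its effect on the accuracy is the subject of this paper.

We consider one time step on a mesh of $N$ cells with volumes $w_i>0$. The results $u^L$ and $u^H$ of the low and the high order scheme are related by
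\begin{equation}\label{eq:data}
w_iu_i^H=w_iu_i^L+\sum_{j=1}^N A_{ij},\qquad A_{ij}=-A_{ji}\in\R^D,\qquad u_i^L\in G.
\end{equation}
The antidiffusive flux $A_{ij}$ is the additional amount which the high order scheme moves from cell $j$ to cell $i$. Nothing else is assumed, so the schemes may be explicit or implicit and of any order. Throughout, $G$ is nonempty, closed and convex, $|\cdot|$ is the Euclidean norm, and
\[
\|v\|=\sum_i w_i|v_i|,\qquad \eps=\sum_i w_i\dist(u_i^H,G).
\]

\begin{defn}\label{def:lim}
A \emph{limiter} for $G$ with constant $K$ assigns to all data \eqref{eq:data}, on all meshes, antisymmetric fluxes $\At_{ij}$ such that
\begin{equation}\label{eq:lim}
|\At_{ij}-A_{ij}|\le K|A_{ij}|,\qquad u_i:=u_i^L+\frac1{w_i}\sum_j\At_{ij}\in G.
\end{equation}
\end{defn}

Classical limiters take $\At_{ij}=\theta_{ij}A_{ij}$ with $0\le\theta_{ij}\le1$ and have $K=1$. Definition~\ref{def:lim} also admits bounded matrices $\theta_{ij}$. The bound in \eqref{eq:lim} ties each limited flux to the two given fluxes on the same face. Without it, every globally conservative correction on a connected mesh would qualify.

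\begin{defn}\label{def:acc}
A limiter is \emph{accuracy preserving} if there is a constant $C$, independent of the mesh and the data, such that
\begin{equation}\label{eq:acc}
\|u-u^H\|\le C\eps.
\end{equation}
\end{defn}

If $U\in G^N$ denotes the cell averages of the exact solution, then $\eps\le\|u^H-U\|$, and \eqref{eq:acc} gives
\begin{equation}\label{eq:acc2}
\|u-U\|\le(C+1)\|u^H-U\|.
\end{equation}
Hence every order of accuracy of $u^H$ is inherited by $u$, even if $U$ touches the boundary of $G$. Conversely, an estimate of the form \eqref{eq:acc2} for all $U\in G^N$ implies one of the form \eqref{eq:acc}, as is seen by taking for $U$ the projection of $u^H$.

Our tool is the modified Patankar step \cite{Pat,BDM}. For exchanged amounts $p_{ij}=d_{ji}\ge0$ and denominators $\sigma_i>0$ it reads
\begin{equation}\label{eq:MP}
y_i=b_i+\sum_j\Bigl(p_{ij}\frac{y_j}{\sigma_j}-d_{ij}\frac{y_i}{\sigma_i}\Bigr).
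\end{equation}
This linear system has an M-matrix, and the map $b\mapsto y$ is non-negative and conservative. Kopecz and Meister \cite{KM} reached third order by computing the denominators with a second scheme that already approximates the new solution. We apply this idea to the antidiffusive fluxes. The denominators come from the high order solution, and the weights $y_i/\sigma_i$ become limiting factors. The weights need not be close to one, because conservation controls the $L^1$ norm of the correction.

Flux limiting for systems has been developed into convex limiting \cite{GNPT,Kuz}; see the survey \cite{WZS} and, for recent variants, \cite{FR,Gue,Naz}. Accuracy has been proved for particular schemes applied to one-dimensional scalar problems \cite{Xu,XQX}, and for gas flows that stay away from the boundary of $G$ \cite{HAS}. The difficulty of a general proof is pointed out in \cite{LMSZ}. The limiter of Zhang and Shu \cite{ZS} has an accuracy proof, but it acts on polynomials and relies on a time step restriction. The corrections in \cite{Bra,LMSZ} satisfy an estimate like \eqref{eq:acc2} when $U$ and $u^H$ have the same totals, but they are only globally conservative. We know of no earlier limiter in the sense of Definition~\ref{def:lim} for which \eqref{eq:acc} has been proved.

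Patankar weights were applied to fluxes in \cite{MO,IMST}, and they are used in \cite{NGSS} to restore the positivity of a predictor for ordinary differential equations. A proportional reduction of all outflows also underlies the clearing model of Eisenberg and Noe \cite{EN}. For a polyhedron and a fixed mesh, \eqref{eq:acc} is a consequence of Hoffman's error bound \cite{Hof}. The point here is that the constant does not depend on the mesh.

In this paper we determine all invariant domains that admit an accuracy preserving limiter. Section~\ref{sec:main} shows that these are exactly the polyhedra, and gives a particularly simple limiter for scalar problems. Section~\ref{sec:gas} finds the best possible substitute for \eqref{eq:acc} in gas dynamics. The test problems of Section~\ref{sec:test} can be solved by hand and explain our choice of definitions.

\section{Accuracy preserving flux limiters}\label{sec:main}
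We write $x^\pm=\max(\pm x,0)$ and read inequalities between vectors componentwise. Since the denominators will often vanish, we take the weights $s_i=y_i/\sigma_i$ as the unknowns in \eqref{eq:MP}. The first lemma shows that this causes no difficulty.

\begin{lem}\label{lem:pat}
Let $(f_{ij})$ be real and antisymmetric, let $p_{ij}=f_{ij}^+$ and $d_{ij}=f_{ij}^-$, and let $a,\sigma\ge0$ satisfy
\begin{equation}\label{eq:bal}
\sigma_i=a_i+\sum_jf_{ij},\qquad i=1,\dots,N.
\end{equation}
For $0\le b\le a$ the system
\begin{equation}\label{eq:pat}
\sigma_is_i=b_i+\sum_jf^b_{ij},\qquad f^b_{ij}:=p_{ij}s_j-d_{ij}s_i,
\end{equation}
has a solution $s=s(b)$, obtained from one linear system with a nonsingular M-matrix, with the following properties.
\begin{enumerate}
\item[(i)] $s(b)$ depends linearly on $b$, and $0\le s(b)\le1$.
\item[(ii)] $s_i(a)=1$ whenever $\sigma_i>0$.
\item[(iii)] $f^b$ is antisymmetric and $\sum_i\sigma_is_i=\sum_ib_i$. The flux $f_{ij}^b$ is $f_{ij}$ times the value of $s$ in the cell which that flux leaves.
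\end{enumerate}
\end{lem}
\begin{proof}
Draw an arc from $j$ to $i$ if $p_{ij}>0$. Let $I$ be the set of cells from which a cell with positive $\sigma$ can be reached, by a path that may have length zero, and let $J$ be its complement. On $J$ we have $\sigma=0$, and no arc leads from $J$ to $I$. Summing \eqref{eq:bal} over $J$ gives
\[
0=\sum_{i\in J}a_i+\sum_{i\in J,\,j\in I}p_{ij}.
\]
Thus $a=b=0$ on $J$, and no flux connects $I$ and $J$. We put $s=0$ on $J$.

On $I$ the system reads $Ms=b$, with $m_{ii}=\sigma_i+\sum_jd_{ij}>0$ and $m_{ij}=-p_{ij}$ for $i\ne j$. The matrix $Q=(p_{ij}/m_{jj})$ is non-negative. Because $p_{ij}=d_{ji}$, its column sums are $1-\sigma_j/m_{jj}$. From every $j\in I$ a path leads to a column whose sum is less than one, so the powers of $Q$ tend to zero geometrically. Hence
\[
M^{-1}=\operatorname{diag}(m_{ii})^{-1}\sum_{k\ge0}Q^k\ge0.
\]
By \eqref{eq:bal} we have $M\mathbf 1=a$ on $I$, and (i) and (ii) follow. Statement (iii) follows from $p_{ij}=d_{ji}$ and summation of \eqref{eq:pat}.
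\end{proof}

For systems we need a vector-valued counterpart. It says that a prescribed part of a conservative change can be completed to a conservative change of comparable size, without much larger fluxes. The proof is a Fourier--Motzkin elimination \cite{Sch}, in which Patankar steps carry the terms to be combined into the same cell.

\begin{lem}\label{lem:vec}
Let $(\gamma_\nu)$ be a finite family of vectors in $\R^D$, and let some of its indices be marked. There is a constant $K$, depending only on the family, with the following property. If $c_{i\nu}\ge0$ and antisymmetric fluxes $F_{ij}$ satisfy
\[
\sum_\nu c_{i\nu}\gamma_\nu=\sum_jF_{ij},\qquad i=1,\dots,N,
\]
then there are numbers $x_{i\nu}$ and antisymmetric fluxes $\widehat F_{ij}$ such that
\begin{enumerate}
\item[(i)] $0\le x_{i\nu}\le c_{i\nu}$, and $x_{i\nu}=c_{i\nu}$ if $\nu$ is marked,
\item[(ii)] $\sum_\nu x_{i\nu}\gamma_\nu=\sum_j\widehat F_{ij}$ and $|\widehat F_{ij}|\le K|F_{ij}|$,
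\item[(iii)] $\sum_{i,\nu}x_{i\nu}\le K\sum_i\sum_{\nu\text{ marked}}c_{i\nu}$.
\end{enumerate}
Their computation takes at most $K$ applications of Lemma~\ref{lem:pat}.
\end{lem}
\begin{proof}
We use induction on $D$. For $D=0$, take $x_{i\nu}=c_{i\nu}$ for marked $\nu$ and $x_{i\nu}=0$ otherwise.

Let $D\ge1$. After rescaling the vectors and their coefficients, which changes only $K$, the last component of each $\gamma_\nu$ is $-1$, $0$ or $1$. Denote the corresponding index sets by $\mathcal N_-$, $\mathcal N_0$ and $\mathcal N_+$, and put $g=\max|\gamma_\nu|$. The last component $f$ of $F$ satisfies \eqref{eq:bal} with
\[
\sigma_i=\sum_{\mu\in\mathcal N_+}c_{i\mu},\qquad a_i=\sum_{\nu\in\mathcal N_-}c_{i\nu}.
\]
For each $\nu\in\mathcal N_-$ we apply Lemma~\ref{lem:pat} with $b_i=c_{i\nu}$. This yields weights $s^\nu$ and fluxes $f^\nu$ with
\begin{equation}\label{eq:fwd}
\sigma_is_i^\nu=c_{i\nu}+\sum_jf^\nu_{ij},\qquad \sum_{\nu\in\mathcal N_-}|f^\nu_{ij}|\le|f_{ij}|,\qquad \sum_{\nu\in\mathcal N_-}s_i^\nu=1\quad\text{if }\sigma_i>0.
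\end{equation}

We now form a new family $\gamma'$ with coefficients $c'$. It keeps the indices in $\mathcal N_0$, with their vectors, coefficients and marks. In addition, it contains the pairs $(\nu,\mu)\in\mathcal N_-\times\mathcal N_+$ with
\[
\gamma'_{\nu\mu}=\gamma_\nu+\gamma_\mu,\qquad c'_{i,\nu\mu}=s_i^\nu c_{i\mu}.
\]
A pair is marked if at least one of its members is marked. We have
\begin{equation}\label{eq:marg}
\sum_\mu c'_{i,\nu\mu}=\sigma_is^\nu_i,\qquad\sum_\nu c'_{i,\nu\mu}=c_{i\mu}.
\end{equation}
Since $\sum_i\sigma_is_i^\nu=\sum_ic_{i\nu}$, the sum of all marked coefficients has not increased. By \eqref{eq:fwd} and \eqref{eq:marg}, the sum of $c'\gamma'$ over the new family in cell $i$ equals $\sum_jF'_{ij}$, where
\[
F'_{ij}=F_{ij}+\sum_{\nu\in\mathcal N_-}f^\nu_{ij}\gamma_\nu,\qquad|F'_{ij}|\le(1+g)|F_{ij}|.
\]
All new vectors have last component zero. We apply the induction hypothesis to the first $D-1$ components and obtain $x'$ and $\widehat F'$, which we extend by a zero last component.

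To return to the original family, put $x_{i\nu}=x'_{i\nu}$ for $\nu\in\mathcal N_0$ and $x_{i\mu}=\sum_\nu x'_{i,\nu\mu}$ for $\mu\in\mathcal N_+$. By \eqref{eq:marg}, statement (i) holds for these indices.

For $\nu\in\mathcal N_-$, let $q_i^\nu=\sum_\mu x'_{i,\nu\mu}$, so that $0\le q^\nu_i\le\sigma_is_i^\nu$. The first identity in \eqref{eq:fwd} can be read as a balance \eqref{eq:bal} for the reversed flux $-f^\nu$, with $c_{i\nu}$ in the role of $\sigma_i$ and $\sigma_is_i^\nu$ in the role of $a_i$. Lemma~\ref{lem:pat} with $b=q^\nu$ gives weights $0\le t^\nu\le1$ and antisymmetric fluxes $h^\nu$ such that
\[
x_{i\nu}:=c_{i\nu}t_i^\nu=q_i^\nu+\sum_jh^\nu_{ij},\qquad|h^\nu_{ij}|\le|f^\nu_{ij}|.
\]
If $\nu$ is marked, then $q_i^\nu=\sigma_is_i^\nu$ for all $i$, and Lemma~\ref{lem:pat}(ii) gives $x_{i\nu}=c_{i\nu}$. This completes (i).

The identity in (ii) holds with
\[
\widehat F_{ij}=\widehat F'_{ij}+\sum_{\nu\in\mathcal N_-}h^\nu_{ij}\gamma_\nu.
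\]
If $K'$ is the constant of the new family, then $|\widehat F_{ij}|\le(K'(1+g)+g)|F_{ij}|$. Finally, $\sum_ix_{i\nu}=\sum_iq_i^\nu$ for $\nu\in\mathcal N_-$. Hence the sum of all entries of $x$ is at most twice that of $x'$, and (iii) follows. The induction step used Lemma~\ref{lem:pat} exactly $2|\mathcal N_-|$ times.
\end{proof}

The necessary condition comes from conservation alone, and uniform meshes suffice to derive it.

\begin{lem}\label{lem:nec}
Suppose there is $C>0$ such that, for all $N$ and all $z_1,\dots,z_N\in\R^D$ whose mean lies in $G$, there are $u_1,\dots,u_N\in G$ with the same mean and
\begin{equation}\label{eq:glob}
\sum_i|u_i-z_i|\le C\sum_i\dist(z_i,G).
\end{equation}
Then $G$ is a polyhedron.
\end{lem}
\begin{proof}
Write $G=L_0+G_0$, where $L_0$ is the lineality space of $G$ and $G_0=G\cap L_0^\perp$. Orthogonal projection shows that $G_0$ inherits the hypothesis. We may therefore assume that $G$ contains no line.

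Let $\mathcal F$ be a nonempty face of $G$ and $x$ a point of its relative interior. Let $\Pi$ be the orthogonal projection onto the orthogonal complement of $\mathcal F-x$. Choose $y_1,\dots,y_k\in G$ and positive integers $\lambda_1,\dots,\lambda_k$, and put $v=\sum_j\lambda_j(y_j-x)$. The list that consists of $\lambda_j$ copies of each $y_j$ and $n$ copies of $x-v/n$ has mean $x$.

For large $n$ we have $x-(v-\Pi v)/n\in\mathcal F$, so the right-hand side of \eqref{eq:glob} is at most $C|\Pi v|$. Since $\mathcal F$ is a face, all $u_i$ lie in $\mathcal F$. Thus
\[
\sum_j\lambda_j|\Pi(y_j-x)|\le C\Bigl|\sum_j\lambda_j\Pi(y_j-x)\Bigr|.
\]
By homogeneity and continuity this holds for all real $\lambda_j\ge0$.

Consequently, the closed convex hull of the unit vectors $\Pi(y-x)/|\Pi(y-x)|$, where $y\in G$ and $\Pi(y-x)\ne0$, has distance at least $1/C$ from the origin. Let $e_{\mathcal F}$ be the unit vector in the direction of its nearest point, or $e_{\mathcal F}=0$ if the hull is empty. Then $e_{\mathcal F}$ is orthogonal to $\mathcal F-x$, and
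\begin{equation}\label{eq:normal}
e_{\mathcal F}\cdot(y-x)\ge|\Pi(y-x)|/C\qquad\text{for all }y\in G.
\end{equation}
Neither side changes if $x$ is replaced by another point of $\mathcal F$.

Let $x\ne x'$ be extreme points with associated vectors $e,e'$. Adding the two instances of \eqref{eq:normal} gives $(e-e')\cdot(x'-x)\ge2|x'-x|/C$, so that $|e-e'|\ge2/C$. Hence $G$ has finitely many extreme points.

Next, consider two half-lines which are faces of $G$ and have the same endpoint. Let $r,r'$ be their unit directions, enclosing an angle $\vartheta\in(0,\pi/2]$, and let $e,e'$ be the associated vectors. From $e\cdot r=e'\cdot r'=0$ and \eqref{eq:normal} we obtain
\[
(e-e')\cdot(r'-r)\ge\frac{2\sin\vartheta}{C}\ge\frac{\sqrt2}{C}\,|r'-r|,
\]
so that $|e-e'|\ge\sqrt2/C$. If the angle exceeds $\pi/2$, then $|r-r'|>\sqrt2$. The bounded pairs $(r,e)$ are thus uniformly separated, and there are only finitely many of them. The endpoint of such a half-line is an extreme point, so finitely many faces of $G$ are half-lines.

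A closed convex set without lines is generated by its extreme points and the directions of those faces which are half-lines \cite[Theorem 18.5]{Roc}. A finitely generated convex set is a polyhedron \cite[Theorem 19.1]{Roc}.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
A nonempty closed convex set $G$ admits an accuracy preserving limiter if and only if it is a polyhedron. For
\[
G=\{u\in\R^D:\ \ell_k\cdot u\ge\beta_k,\ k=1,\dots,k_0\},\qquad|\ell_k|=1,
\]
the limiter can be computed from operations within the cells and linear systems with M-matrices that couple only cells with $A_{ij}\ne0$. The number of these systems and the constants $K$ and $C$ depend only on $\ell_1,\dots,\ell_{k_0}$.
\end{thm}
\begin{proof}
To prove necessity, let $z_1,\dots,z_N$ have mean $x\in G$. Take $w_i=1$, $u_i^L=x$ and
\[
A_{i,i+1}=-A_{i+1,i}=\sum_{j\le i}(z_j-x),
\]
with all other fluxes zero. Then $u^H=z$, and an accuracy preserving limiter provides the states required in Lemma~\ref{lem:nec}.

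To prove sufficiency, we may assume $k_0\ge1$. The space $\R^D$ is covered by the finitely many polyhedral cones on which each $\ell_k\cdot u$ has a prescribed weak sign. Fix a finite set of generators for each cone, and let $\Gamma$ be the union of these sets. Let $\kappa$ be the smallest positive number among the products $\ell_k\cdot\gamma$, $\gamma\in\Gamma$. In each cell write
\[
w_i(u_i^L-u_i^H)=\sum_{\gamma\in\Gamma}c_{i\gamma}\gamma,\qquad c_{i\gamma}\ge0,
\]
using only the generators of one cone. For fixed $i$ and $k$, all terms $c_{i\gamma}\,\ell_k\cdot\gamma$ then have the same weak sign. Therefore, if
\begin{equation}\label{eq:u}
w_iu_i=w_iu_i^H+\sum_\gamma x_{i\gamma}\gamma,\qquad0\le x_{i\gamma}\le c_{i\gamma},
\end{equation}
then $\ell_k\cdot u_i$ lies between $\ell_k\cdot u_i^H$ and $\ell_k\cdot u_i^L$. In particular, $u_i$ satisfies every constraint that $u_i^H$ satisfies.

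If $u_i^H$ violates constraint $k$, then
\[
0<v_{ik}:=w_i(\beta_k-\ell_k\cdot u_i^H)\le n_{ik}:=\sum_\gamma c_{i\gamma}\,\ell_k\cdot\gamma,
\]
and all terms of $n_{ik}$ are non-negative. Define
\[
\bar c_{i\gamma}=c_{i\gamma}\max\bigl\{v_{ik}/n_{ik}:\ u_i^H\text{ violates constraint }k\text{ and }\ell_k\cdot\gamma>0\bigr\},
\]
where the maximum of the empty set is zero. Then $\bar c\le c$, and $\sum_\gamma\bar c_{i\gamma}\,\ell_k\cdot\gamma\ge v_{ik}$ for every violated $k$. Hence \eqref{eq:u} gives $u_i\in G$ whenever $\bar c\le x\le c$. For each $k$ in the maximum we have $n_{ik}\ge\kappa c_{i\gamma}$ and $v_{ik}\le w_i\dist(u_i^H,G)$, so that
\[
\sum_{i,\gamma}\bar c_{i\gamma}\le|\Gamma|\,\eps/\kappa.
\]

We apply Lemma~\ref{lem:vec} with $F=-A$ to the family that contains two copies of each $\gamma\in\Gamma$. One copy is marked and has coefficient $\bar c_{i\gamma}$, and the other is unmarked and has coefficient $c_{i\gamma}-\bar c_{i\gamma}$. Adding the results for the two copies gives $\bar c\le x\le c$. The fluxes $\At=A+\widehat F$ produce the state \eqref{eq:u} and satisfy \eqref{eq:lim}. Moreover,
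\[
\|u-u^H\|\le\max_\gamma|\gamma|\sum_{i,\gamma}x_{i\gamma}\le\max_\gamma|\gamma|\,\frac{K|\Gamma|}{\kappa}\,\eps.\qedhere
\]
\end{proof}

The construction remains valid if the $\beta_k$ vary from cell to cell, so it covers local bounds. Examples of polyhedral domains are the non-negativity of partial densities, the simplex of volume fractions, and non-negative water heights together with bounds on the velocity components.

If $G$ has interior points, the necessary condition cannot be avoided by requiring \eqref{eq:acc2} only for those $U$ that have the same totals as $u^H$. To see this, append a large cell with an interior state and without antidiffusive fluxes. By \eqref{eq:lim}, no limiter changes this cell. Let $U$ be the projection of $u^H$ in the original cells, and balance the totals in the new cell. Then $U$ is admissible and $\|u^H-U\|\le2\eps$, so \eqref{eq:acc} follows again.

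The elimination in Lemma~\ref{lem:vec} can produce large constants. For scalar problems the next theorem gives a much simpler limiter of the classical form.

\begin{thm}\label{thm:scalar}
Let $D=1$ and $u_i^{\min}\le u_i^L\le u_i^{\max}$. Two applications of Lemma~\ref{lem:pat} yield factors $\theta_{ij}=\theta_{ji}\in[0,1]$ such that the fluxes $\At_{ij}=\theta_{ij}A_{ij}$ give $u^{\min}\le u\le u^{\max}$ and
\[
\|u-U\|\le\|u^H-U\|\qquad\text{for all }U\text{ with }u^{\min}\le U\le u^{\max}.
\]
If the bounds do not depend on $i$, then also $\sum_iw_i\eta(u_i)\le\sum_iw_i\eta(u_i^H)$ for every convex $\eta:\R\to\R$.
\end{thm}
\begin{proof}
Let $g_i=w_i(u_i^H-u_i^{\min})$, and apply Lemma~\ref{lem:pat} with
\[
f=A,\qquad\sigma_i=g_i^+,\qquad b_i=g_i^-,\qquad a_i=w_i(u_i^L-u_i^{\min})+g_i^-.
\]
Condition \eqref{eq:bal} follows from \eqref{eq:data}. The flux $A'=A-f^b$ arises by multiplying all outflows of cell $i$ by $1-s_i\in[0,1]$. By \eqref{eq:pat}, the resulting state $u'$ satisfies
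\[
w_i(u_i'-u_i^{\min})=g_i-(\sigma_is_i-b_i)=(1-s_i)\sigma_i.
\]
Thus every value below its lower bound is raised exactly to that bound. Since $U\ge u^{\min}$, this reduces the distance to $U$ by $\sum_ib_i$. All other values decrease without crossing their lower bounds. Their total change is $\sum_i\sigma_is_i=\sum_ib_i$, and hence $\|u'-U\|\le\|u^H-U\|$.

We repeat this step with $-u^L$, $-A'$ and the lower bounds $-u^{\max}$. This lowers every overshoot to its upper bound and does not decrease any other value, so the lower bounds remain satisfied. Again the distance to $U$ does not increase.

Finally, let the bounds be constant. Each of the two steps conserves the total and moves all values towards one of the bounds without crossing it. After subtracting an affine function, $\eta$ has its minimum at that bound, and the last claim follows.
\end{proof}

In the first step, $y_i=w_i(u_i'-u_i^{\min})$ is the result of the Patankar step \eqref{eq:MP} started from $w_i(u_i^L-u_i^{\min})$. Its denominators are the positive parts of $w_i(u_i^H-u_i^{\min})$. For a one-sided bound, this step alone is needed.

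These estimates concern one application of the limiter and show that the order of the local error is retained. They also give a global estimate if the rejected fluxes are stored. Let $z^n$ be the unlimited solution, assumed to exist, with $z^0=u^0\in G^N$. Suppose that $w_i(z_i^n-u_i^n)=\sum_jR^n_{ij}$, where $R^0=0$. Compute the high order fluxes from $z^n$ and the low order step from $u^n$, and let $A$ be the difference of the fluxes plus $R^n$. Then $u^H=z^{n+1}$, and we continue with $u^{n+1}=u$ and $R^{n+1}=A-\At$. Estimate \eqref{eq:acc2} now holds at every time level with $z^n$ in place of $u^H$ and with the same constant.

\section{Flux limiters for gas dynamics}\label{sec:gas}
The closure of the set of states with positive density and internal energy is the cone
\[
G_E=\{(\rho,m,E):\ \rho\ge0,\ E\ge0,\ 2\rho E\ge|m|^2\}.
\]
By Theorem~\ref{thm:main}, it admits no accuracy preserving limiter. The full order is nevertheless retained if $u^L$ and $U$ take their values in a fixed polyhedron $P\subset G_E$, because we can use the limiter for $P$. Such a polyhedron exists if the velocities are bounded and the specific internal energies lie in a compact subset of $(0,\infty)$. Indeed, the states with $\rho=1$ then form a relatively compact subset of the interior of the section $G_E\cap\{\rho=1\}$, and we take the cone over a polytope between the two sets. No lower bound on the density is needed.

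To treat the whole cone, we represent states by matrices. Let $\Gamma_0,\Gamma_1,\dots$ be real symmetric matrices with $\Gamma_k\Gamma_l+\Gamma_l\Gamma_k=2\delta_{kl}I$, for example suitable tensor products of the real Pauli matrices. The matrix
\[
(E+\rho/2)I+(E-\rho/2)\Gamma_0+\sum_{l\ge1}m_l\Gamma_l
\]
has the eigenvalues $E+\rho/2\pm((E-\rho/2)^2+|m|^2)^{1/2}$. It is therefore positive semidefinite exactly on $G_E$. These matrices form a space that contains the identity and the square of each of its elements. The identification replaces $|\cdot|$ by an equivalent norm, which affects only the constants.

The following limiter is defined by a convex program, as in optimization-based flux correction \cite{LSVW}. Square roots are familiar from error bounds for linear matrix inequalities \cite{Stu}; here the constant is independent of the mesh.

\begin{thm}\label{thm:euler}
Let $V$ be a linear space of real symmetric $k\times k$ matrices that contains the identity and the square of each of its elements. Equip $V$ with the Frobenius inner product, and let $G$ be the cone of positive semidefinite matrices in $V$. Among all fluxes that satisfy \eqref{eq:lim} with $K=1$, choose one that minimizes $\|u-u^H\|$. Then
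\begin{equation}\label{eq:sqrt}
\|u-u^H\|\le\sqrt k\,\Bigl(5\eps+2\sqrt{\eps\|u^H\|}\Bigr).
\end{equation}
\end{thm}
\begin{proof}
The feasible set is compact and contains $\At=0$, so a minimizer exists. If $\eps=0$, then $\At=A$ is feasible, so we assume $\eps>0$.

By polarization, $V$ contains all powers of its elements. It therefore contains all functions of them, including their positive and negative parts. In particular, $u\in V$ lies in $G$ if and only if $\langle\varphi,u\rangle\ge0$ for all $\varphi\in G$. With $Z=\At-A$, the minimal value equals
\[
\min_{|Z_{ij}|\le|A_{ij}|}\ \sup_{\varphi_i\in G,\ |\psi_i|\le1}\ \sum_i\Bigl(\Bigl\langle\psi_i,\sum_jZ_{ij}\Bigr\rangle-\Bigl\langle\varphi_i,w_iu_i^H+\sum_jZ_{ij}\Bigr\rangle\Bigr),
\]
where $Z$ is antisymmetric and $\psi_i\in V$. The expression is affine in $Z$ and in $(\varphi,\psi)$, both sets are convex, and the first one is compact. By the minimax theorem \cite{Sion} we may exchange minimum and supremum. With $\chi_i=\varphi_i-\psi_i$, the minimal value is thus the supremum of
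\[
\Lambda=-\sum_iw_i\langle\varphi_i,u_i^H\rangle-\sum_{i<j}|A_{ij}|\,|\chi_i-\chi_j|.
\]

Fix $\varphi$, $\psi$ and $R\ge4$. All eigenvalues of $\chi_i$ are at least $-1$. On $[-1,\infty)$ we split
\[
x=T(x)+H(x),\qquad T(x)=\frac{x^2}{R+x},\qquad H(x)=\frac{x}{1+x/R}=R-\frac{R^2}{R+x}.
\]
There we have $T\ge0$ and $|T'(x)|=|1-R^2/(R+x)^2|\le1$. For symmetric matrices $X,X'$ with orthonormal eigenpairs $(\lambda_\alpha,e_\alpha)$ and $(\lambda'_\beta,e'_\beta)$, and with spectra in this interval,
\[
|T(X)-T(X')|^2=\sum_{\alpha,\beta}\bigl(T(\lambda_\alpha)-T(\lambda'_\beta)\bigr)^2(e_\alpha\cdot e'_\beta)^2\le|X-X'|^2.
\]
Hence $\tau_i=T(\chi_i)$ satisfies $\tau_i\in G$ and $|\tau_i-\tau_j|\le|\chi_i-\chi_j|$. From \eqref{eq:data} we obtain
\[
-\sum_iw_i\langle\tau_i,u_i^H\rangle=-\sum_iw_i\langle\tau_i,u_i^L\rangle-\sum_{i<j}\langle\tau_i-\tau_j,A_{ij}\rangle\le\sum_{i<j}|A_{ij}|\,|\chi_i-\chi_j|.
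\]
It follows that
\[
\Lambda\le-\sum_iw_i\langle Y_i,u_i^H\rangle,\qquad Y_i=\varphi_i-\tau_i=\psi_i+H(\chi_i).
\]

Since $H\le R$, we have $Y_i\preceq(R+1)I$ in the semidefinite order. Moreover, $RI+\chi_i\succeq RI-\psi_i\succ0$, and inversion reverses this order. Thus $H(\chi_i)\succeq H(-\psi_i)$, and
\[
Y_i\succeq\psi_i+H(-\psi_i)=-T(-\psi_i)\succeq-\frac1{R-1}I.
\]
Write $u_i^H=P_i-N_i$ as the difference of its positive and negative parts. Then $|P_i|\le|u_i^H|$ and $|N_i|=\dist(u_i^H,G)$. Consequently,
\[
\Lambda\le\sum_iw_i\Bigl(\frac{\tr P_i}{R-1}+(R+1)\tr N_i\Bigr)\le\sqrt k\,\Bigl(\frac{\|u^H\|}{R-1}+(R+1)\eps\Bigr).
\]
The choice $R=4+\sqrt{\|u^H\|/\eps}$ gives \eqref{eq:sqrt}.
\end{proof}

Thus an error of order $p$ in $u^H$ leaves an error of order at least $p/2$ in $u$, without any assumption on the Mach number or the distance from vacuum. If $u^L$ lies in the interior of $G$, then replacing $\At$ by $(1-t)\At$ with small $t>0$ gives interior states at an arbitrarily small additional cost. Theorem~\ref{thm:euler} also covers the $M_1$ model of radiative transfer and the ten-moment closure, whose admissible sets are a Lorentz cone and a cone of semidefinite matrices.

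The last theorem shows that the square root cannot be improved. It also treats the admissible set of ideal magnetohydrodynamics,
\[
G_M=\{(\rho,m,B,E):\ (\rho,m,E-|B|^2/2)\in G_E\}.
\]

\begin{thm}\label{thm:sharp}
For every $a\in(0,1)$ there are data on two cells of unit volume, bounded independently of $a$ and with $u^L$ in the interior of the domain, such that every limiter gives
\begin{enumerate}
\item[(i)] $\|u-u^H\|\ge a$ although $\eps\le a^2$, in the case $G=G_E$,
\item[(ii)] $\|u-u^H\|\ge1$ although $\eps\le2a$, in the case $G=G_M$.
\end{enumerate}
\end{thm}
\begin{proof}
We use a single nonzero component of $m$ and of $B$.

For (i), take $u_1^L=u_2^L=(1,0,a^2/8)$ and $A_{12}=(0,a,0)$. Then $u^H_{1,2}=(1,\pm a,a^2/8)$. Since $(1,\pm a,a^2/2)\in G_E$, we have $\eps\le a^2$. The limited states have total mass $2$ and total energy $a^2/4$, so the Cauchy--Schwarz inequality gives
\[
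|m_1|+|m_2|\le\sqrt{2\rho_1E_1}+\sqrt{2\rho_2E_2}\le a.
\]
Hence $\|u-u^H\|\ge2a-a$.

For (ii), take $u_1^L=u_2^L=(a^2/2,a,0,9/8)$ and $A_{12}=(0,0,1,0)$. Then $u^H_{1,2}=(a^2/2,a,\pm1,9/8)$. Since $(a^2/2,0,\pm1,9/8)\in G_M$, we have $\eps\le2a$. The sum of the two vectors $(\rho_i,m_i,E_i-|B_i|^2/2)$ of the limited states lies in $G_E$. By conservation this means
\[
2a^2\Bigl(\frac94-\frac{|B_1|^2+|B_2|^2}2\Bigr)\ge4a^2.
\]
Thus $|B_1|^2+|B_2|^2\le1/2$, so $|B_1|+|B_2|\le1$ and $\|u-u^H\|\ge2-1$.
\end{proof}

These lower bounds, like the necessary condition of Theorem~\ref{thm:main}, concern guarantees that hold for all data. They do not say that a given scheme loses accuracy on a given smooth flow. They show that a better estimate for these domains needs more information than the error of $u^H$.

\section{Test problems}\label{sec:test}
All cells in this section have unit volume, and $0<a<1$.

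\subsection*{Transport through an empty cell}
Let $G=[0,\infty)$, $u^L=(1,0,0)$, $A_{21}=1+a$ and $A_{32}=1$. Then $u^H=(-a,a,1)$ and $\eps=a$. Zalesak's limiter \cite{Zal} disregards the inflow of the second cell and cancels its outflow. It returns $(0,1,0)$, which has distance $2$ from $u^H$ for every $a$, so it is not accuracy preserving. In Theorem~\ref{thm:scalar} we find $s_1=s_2=s_3=a/(1+a)$ and
\[
u=\Bigl(0,\frac a{1+a},\frac1{1+a}\Bigr),\qquad\|u-u^H\|=2a.
\]
No conservative correction achieves less.

\subsection*{A common factor for all components}
Let $G=G_E$, $u_1^L=(1,0,a^2)$, $u_2^L=(2,0,1)$ and $A_{12}=(1,0,-a)$. Then $\eps\le a$. A flux $\theta A_{12}$ with scalar $\theta$ is admissible only for $\theta\le a$, and therefore $\|u-u^H\|\ge2(1-a)$. Limiters with one factor per face thus satisfy no estimate that vanishes with $\eps$. This is why Definition~\ref{def:lim} admits matrices.

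\subsection*{Other norms}
Let $G=[0,\infty)$, and take $n+1$ cells with $u^L=(0,\dots,0,n)$ and $A_{i+1,i}=i$ for $i=1,\dots,n$. Then $u^H=(-1,\dots,-1,2n)$, and its $\ell^q$ distance from the admissible states is $n^{1/q}$. Conservation forces $u_{n+1}\le n$, so every limiter changes $u^H$ by at least $n$. Hence \eqref{eq:acc} has no mesh independent analogue in $\ell^q$ for $1<q\le\infty$.

\section{Summary and Outlook}
We have shown that flux limiting can preserve the $L^1$ accuracy of an arbitrary conservative scheme if and only if the invariant domain is a polyhedron. In that case a fixed number of modified Patankar steps does so on every mesh, and for scalar bounds the error does not increase at all. For the Euler equations exactly half of the order can be guaranteed, and for ideal magnetohydrodynamics no positive fraction can.

Several questions remain. We have not proved a global error estimate for schemes that are restarted from the limited values in each step, which would also require a stability analysis of the high order scheme. The limiter of Theorem~\ref{thm:euler} needs a convex program, and we do not know whether a fixed number of linear systems can replace it. The counterexample for magnetohydrodynamics lies near vacuum, and the best exponent under a lower bound on the density is open. Finally, this paper contains no numerical experiments, so the practical cost of the limiters has yet to be assessed.

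\end{document}
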